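# Hitting points for Lévy processes on groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which Lévy processes on a locally compact group hit a point, with no assumption of symmetry or absolute continuity. Apart from compound Poisson processes, they are exactly the processes which initially move in a locally compact subgroup, not necessarily closed, and have a bounded potential density there. The subgroup has dimension at most one. If such a process does not return to its starting point immediately, then it drifts along a one-parameter subgroup. On Lie groups we obtain a criterion in terms of the Lévy triplet, and on profinite groups a Fourier criterion. The description also covers abelian Polish groups, and processes on arbitrary Polish groups whose starting point is regular for itself.

## 1. Introduction

One of the first questions in the potential theory of a Markov process is whether it can hit a prescribed point. We study it for a Lévy process $X$ on a Polish group $G$ with identity $e$. Thus $X$ is càdlàg, $X_0=e$, and the increments $X_s^{-1}X_t$ are independent and stationary. Put
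$$T_x=\inf\{t>0:X_t=x\},\qquad U(B)=\int_0^\infty e^{-t}\,\mathbb P(X_t\in B)\,dt .$$
We say that $X$ *hits points* if $\mathbb P(T_x<\infty)>0$ for some $x\in G$, that is, if singletons are not polar. We call $e$ *regular* if $T_e=0$ a.s. The process is *compound Poisson* if it stays at $e$ for a positive time.

For $G=\mathbb R^d$ the question was answered by Kesten [11] and Bretagnolle [3]. On the line there is an integral test (Theorem A below). In higher dimensions a process that hits points must move along a line, up to finitely many jumps per unit time. This is proved by projecting onto lines, and a formulation in terms of the Lévy triplet is given by Grzywny and Szczypkowski [6, Section 2].

Port and Stone [15] developed the potential theory on locally compact abelian groups. Points and local times were studied by Evans [5] on totally disconnected abelian groups, and by Yasuda [18] for rotation-invariant processes on local fields. To our knowledge the question has remained open for general processes on non-commutative groups, even on $SU(2)$.

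There are two obstacles. First, the group may have no non-trivial homomorphism to $\mathbb R$, so projections are unavailable. Second, the laws of $X_t$ may be singular. Capacities and potential densities then only decide whether *almost every* point is missed, while the points that are hit may form a null set.

By a *locally compact subgroup* of $G$ we mean a subgroup $H$ with its own locally compact, second countable group topology for which the inclusion $H\to G$ is continuous. An irrational line in a torus is an example. We say that $H$ *carries* $X$ if there is a compact set $F\subseteq H$ such that a.s. $X_t\in F$ for all small $t$. In that case $X$ moves as a Lévy process on $H$ until an independent exponential time, possibly infinite, when it jumps out of $H$ (Lemma 2.3). We call that Lévy process the *part of $X$ in $H$*.

**Theorem 1.1.** *Let $X$ be a Lévy process on a Polish group $G$ which is not compound Poisson. Assume that $G$ is locally compact, or $G$ is abelian, or $e$ is regular. The following are equivalent.*

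(a) *$X$ hits points.*

(b) *$\int \mathbb P(T_x<\infty)\,U(dx)>0$.*

(c) *$X$ is carried by a locally compact subgroup $H$, and $U(B)\le C\,m(B)$ for all Borel $B\subseteq H$, where $m$ is a right Haar measure of $H$ and $C<\infty$.*

*In* (c) *one can choose $H$ with a profinite normal subgroup $K$ such that $H/K$ is trivial, $\mathbb R$, or $\mathbb T=\mathbb R/\mathbb Z$.*

Regularity of $e$ implies (a). So on any Polish group, a Lévy process that returns to its starting point immediately is carried by a locally compact group. The next result shows that irregularity has only one source.

**Theorem 1.2.** *Let $G$ be a locally compact or abelian Polish group. The following are equivalent.*

(a) *$X$ hits points and $e$ is not regular.*

(b) *$X$ is carried by a non-trivial one-parameter subgroup $\gamma(\mathbb R)$, and its part there is $\gamma(Y)$, where $Y$ is a real Lévy process of bounded variation with non-zero drift.*

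On a Lie group with Lie algebra $\mathfrak g$ the answer can be read off the generator. Write $\partial_\xi f(g)=\frac{d}{ds}f(g\exp s\xi)|_{s=0}$. Fix a basis $(\xi_i)$ of $\mathfrak g$ and a smooth compactly supported map $\chi:G\to\mathfrak g$ equal to $\log$ near $e$. By Hunt's theorem [9, 12], the law of $X$ corresponds to a unique triplet $(b,a,\nu)$ through the generator
$$\mathcal Lf(g)=\partial_bf(g)+\sum_{i,j} a_{ij}\partial_{\xi_i}\partial_{\xi_j}f(g)+\int\big(f(gz)-f(g)-\partial_{\chi(z)}f(g)\big)\,\nu(dz),\quad f\in C_c^\infty(G). \tag{1}$$
We call $X$ *one-dimensional* if there is $\xi\ne0$ with $\chi(\exp s\xi)=s\xi$ for $|s|\le1$ such that, for the arc $I=\exp([-1,1]\xi)$ and some $\alpha\ge0$, $\beta\in\mathbb R$,
$$a=\alpha\,\xi\otimes\xi,\qquad \nu(G\setminus I)<\infty,\qquad b-\int_{G\setminus I}\chi\,d\nu=\beta\xi. \tag{2}$$
In that case let $\nu_\xi$ be the measure on $[-1,1]$ corresponding to $\nu|_I$, and put
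$$\psi(r)=-i\beta r+\alpha r^2+\int(1-e^{irs}+irs)\,\nu_\xi(ds).$$

**Theorem 1.3.** *A Lévy process on a Lie group which is not compound Poisson hits points if and only if it is one-dimensional and*
$$\int_{\mathbb R}\operatorname{Re}\frac1{1+\psi(r)}\,dr<\infty. \tag{3}$$
*In that case $e$ is regular if and only if $\alpha>0$ or $\int|s|\,\nu_\xi(ds)=\infty$.*

We use the Kesten–Bretagnolle theorem on the line, but not its multidimensional part, which is recovered by Theorem 1.3. One case is not decided here: $e$ is irregular and $G$ is neither locally compact nor abelian.

The main idea is to build a Haar measure out of the process. The points that can be hit, together with $e$, form a semigroup $S$, and the left translates of $U$ by elements of $S$ are dominated by multiples of $U$. Time reversal shows that, within a suitable open subgroup, the group generated by $S$ is covered by countably many translates of $S$. This group therefore has a quasi-invariant measure, and the Mackey–Weil theorem makes it locally compact.

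Section 2 collects the tools. In Section 3 we construct the subgroup $H$, and in Section 4 we prove the three theorems. Section 5 treats totally disconnected groups and gives examples.

## 2. Preliminaries

Let $\mathbb P^y$ be the law of $yX$. We use freely the strong Markov property, quasi-left-continuity, Blumenthal's zero-one law, and the right-continuity of excessive functions along paths [2, 17]. Throughout, $\zeta$ is an independent exponential time of mean one. On a locally compact group, $m$ is a right Haar measure and $\check m(B)=m(B^{-1})$ is the associated left Haar measure. A superscript indicates the process when there is a choice.

### 2.1. Quoted results

**Theorem A** ([3, 11]; see also [16, Section 43]). *Let $Y$ be a real Lévy process with exponent $\psi$ which is not compound Poisson. Then $Y$ hits points if and only if* (3) *holds. In that case exactly one of the following occurs.*

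(D) *$Y$ has bounded variation and drift $d\neq0$. Then $Y_t/t\to d$ a.s. as $t\to0$, and $0$ is not regular.*

(R) *$Y$ has unbounded variation, $0$ is regular, and $T_y\to0$ in probability as $y\to0$.*

**Theorem B** (Mackey–Weil, [13, Theorem 7.1]). *Suppose that a standard Borel group has a non-zero $\sigma$-finite measure whose null sets are preserved by left translations. Then its Borel structure is generated by a locally compact, second countable group topology, and the measure is equivalent to Haar measure.*

**Theorem C.** *Let $G$ be locally compact and second countable.*

(i) (Gleason–Yamabe, [14]) *Some open subgroup of $G$ has decreasing compact normal subgroups $K_n$, with trivial intersection, whose quotients are Lie groups.*

(ii) (Iwasawa's local splitting theorem, [7, 8]) *There are a connected Lie group $L$, a compact subgroup $K\subseteq G$, and a continuous open homomorphism $\varphi:L\times K\to G$ with discrete kernel.*

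### 2.2. Hitting probabilities

Let $D_B=\inf\{t\ge0:X_t\in B\}$ and $D_x=D_{\{x\}}$. Then $D_x=T_x$ for $x\ne e$. Define
$$h(x)=\mathbb P(D_x<\zeta),\qquad S=\{h>0\},\qquad S_c=\{h\ge c\}.$$
In particular $h(e)=1$. The strong Markov property at $D_x$ gives
$$h(xy)\ge h(x)h(y),\qquad U(xB)\ge h(x)\,U(B), \tag{4}$$
so $S$ is a semigroup. It also gives
$$\mathbb P(X_s=a,\ X_t=b\text{ for some }s\le t)>0\quad\Longrightarrow\quad a^{-1}b\in S. \tag{5}$$

Part (i) of the next lemma is proved as in $\mathbb R^d$; compare [6, Section 2.3].

**Lemma 2.1.** (i) *If $(V_n)$ is a decreasing base of closed neighbourhoods of $e$, then $\mathbb P(D_{xV_n}<\zeta)\downarrow h(x)$. Each $S_c$ is closed.*

(ii) *If $\mathbb Ee^{-T_x}>c$, then a.s. $X_t^{-1}x\in S_c$ for all small $t$.*

*Proof.* The times $D_{xV_n}$ increase to some $D\le D_x$. On $\{D<\infty\}$, quasi-left-continuity gives $X_D=\lim X_{D_{xV_n}}=x$. So $D=D_x$, which proves the convergence. Since $h(y)\le\mathbb P(D_{xV_n}<\zeta)$ for $y\in xV_n$, the function $h$ is upper semicontinuous.

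For (ii), the function $f(y)=\mathbb E^ye^{-T_x}$ is $1$-excessive and satisfies $f(y)\le h(y^{-1}x)$. Moreover $f(X_t)\to f(e)>c$ a.s. as $t\to0$. ∎

**Lemma 2.2.** *If $X$ hits points and is not compound Poisson, then $S\cap G'\ne\{e\}$ for every open subgroup $G'$.*

*Proof.* Choose $x$ and $c>0$ as in Lemma 2.1(ii). Almost surely $X_t\to e$ as $t\to0$, and $X_t\ne e$ at arbitrarily small times. Hence $S_c\cap xG'$ is infinite. Among more than $1/c$ of its points there are distinct $a,b$ such that, with positive probability, both are visited. By (5), $a^{-1}b$ or $b^{-1}a$ belongs to $S\cap G'$. ∎

### 2.3. Subgroups and bounded potentials

**Lemma 2.3.** *Suppose that $H$ carries $X$, and let $\sigma=\inf\{t:X_t\notin H\}$. There are $\kappa\in[0,\infty)$ and a Lévy process $Z$ on $H$ such that $X$ killed at $\sigma$ has the law of $Z$ killed at an independent exponential time of rate $\kappa$. If $U\le Cm$ on $H$, then $U^Z\le C'm$ for some $C'<\infty$.*

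*Proof.* Let $F$ be as in the definition. The topologies of $G$ and $H$ agree on $F$, because $F$ is compact in $H$. Put $\tau_0=0$ and
$$\tau_{k+1}=\inf\{t>\tau_k:X_{\tau_k}^{-1}X_t\notin F\}.$$
These are the times of a possibly terminating renewal process with positive increments, so $\tau_k\to\infty$. The time $\sigma$ is the first $\tau_k$ with $X_{\tau_k}\notin H$. Thus $\sigma>0$, and $X$ is càdlàg in the topology of $H$ on $[0,\sigma)$.

Since $H$ is a group, the Markov property gives $\mathbb P(\sigma>t)=e^{-\kappa t}$. It also shows that the laws of $(X_s)_{s\le t}$ given $\{\sigma>t\}$ are consistent in $t$ and have independent stationary increments. They define $Z$.

Let $\mu_t$ be the law of $Z_t$. If $U\le Cm$ on $H$, then
$$W:=\int_0^1e^{-t}\mu_t\,dt\le e^\kappa Cm.$$
Right invariance gives $m*\mu_k=m$. Therefore $U^Z=\sum_{k\ge0}e^{-k}\,W*\mu_k\le C'm$. ∎

It follows that $X$ can hit every point that $Z$ can hit, and that $e$ is regular for both processes or for neither. Every open subgroup of $H$ carries $X$ as well, and the bound $U\le Cm$ passes to it.

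The next lemma is classical on $\mathbb R$; see [1, Section II.5].

**Lemma 2.4.** (i) *For every locally compact subgroup $H$ and every Borel set $B\subseteq H$,*
$$U(B)\int_Hh\,d\check m\le m(B).$$

(ii) *Suppose that $G$ is locally compact and $U\le Mm$ on $G$, where $M<\infty$ is the least such constant. Then $U=Mh\,\check m$.*

*Proof.* By (4) and Fubini's theorem,
$$U(B)\int_H h\,d\check m\le\int_HU(aB)\,\check m(da)=\int_H\check m(zB^{-1})\,U(dz)\le m(B).$$

For (ii), let $(V_n)$ be a decreasing base of compact neighbourhoods of $e$. The strong Markov property and the continuity of the modular function give
$$U(aV_n)\le\mathbb P(D_{aV_n}<\zeta)\sup_{v\in V_n}U(v^{-1}V_n)\le(1+\varepsilon_n)\,M\,m(V_n)\,\mathbb P(D_{aV_n}<\zeta),$$
where $\varepsilon_n\to0$. Multiply by $f(a)/m(V_n)$, with $0\le f\in C_c(G)$, and integrate against $\check m$. The left side becomes the $U(dz)$-integral of the average of $f$ over $zV_n^{-1}$. Letting $n\to\infty$ and using Lemma 2.1(i), we obtain $U\le Mh\,\check m$.

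By (i) and the minimality of $M$, the measure $Mh\,\check m$ has mass at most one. Since $U$ has mass one, the two measures are equal. ∎

## 3. The semigroup of visited points

### 3.1. Time reversal

Let $\widehat X$ be the Lévy process for which $\widehat X_t$ has the law of $X_t^{-1}$. On $[0,T)$ it is realized by $X_T^{-1}X_{(T-t)-}$. Objects attached to it carry a hat.

If $G$ is abelian, we can take $\widehat X=X^{-1}$, so that $\widehat S=S^{-1}$. In general $X^{-1}$ and $\widehat X$ have different laws as processes, and an argument is needed. Ours rests on Hunt's time reversal with respect to Haar measure.

**Proposition 3.1.** *If $G$ is locally compact, it has an open subgroup $G'$ such that $\widehat S\cap G'=S^{-1}\cap G'$.*

*Proof.* Take $G'=\varphi(L\times K)$ from Theorem C(ii). Give $L$ a left-invariant Riemannian metric and $K$ a bi-invariant metric. Let $B_n\subseteq L$ and $W_n\subseteq K$ be the open balls of radius $1/n$ about the identity, and put $V_n=\varphi(B_n\times W_n)$.

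Fix $x=\varphi(l,k)\ne e$. Conjugation by $l$ is Lipschitz, and conjugation by $k$ preserves $W_n$. Small Riemannian balls have the doubling property. Hence $x^{-1}V_nx$, and therefore also $V_nx$, is covered by a bounded number of left translates of $V_n$, with the translating elements in a fixed compact set.

Let $\mathbb Q=\int\mathbb P^y\,m(dy)$, with paths killed at $\zeta$, and put $\operatorname{cap}(V)=\mathbb Q(D_V<\zeta)$. If $V$ is a non-empty relatively compact open set and $W$ is a compact neighbourhood of $e$, then
$$0<m(V)\le\operatorname{cap}(V)\le\frac1{U(W)}\int U(y^{-1}\overline VW)\,m(dy)=\frac{m(\overline VW)}{U(W)}<\infty .$$
The capacity is subadditive, and a left translation multiplies it by the same factor as it multiplies $m$. So there is $C_x<\infty$ such that
$$\operatorname{cap}(V_nx)\le C_x\operatorname{cap}(V_n)\qquad\text{for all }n. \tag{6}$$

We have $yX_{(T-t)-}=(yX_T)(X_T^{-1}X_{(T-t)-})$, and $y\mapsto yX_T$ preserves $m$. Thus reversal at $\zeta$ takes $\mathbb Q$ to $\widehat{\mathbb Q}$. Visits to open sets are unaffected when a path is replaced by its left-limit version. In particular $X$ and $\widehat X$ give the same capacity to open sets.

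Let $E_n$ be the event that the killed path visits $V_n$ and later visits $V_nx$. Apply the Markov property at the first time in $2^{-j}\mathbb Z_+$ at which the path is in $V_n$, and let $j\to\infty$. This gives
$$\mathbb Q(E_n)\ge h(x)\operatorname{cap}(V_n).$$
On $E_n$ the reversed path visits $V_nx$ and later $V_n$. Its strong Markov property at the entrance time of $V_nx$ gives
$$\mathbb Q(E_n)\le\operatorname{cap}(V_nx)\;\widehat{\mathbb P}\big(D_{x^{-1}\overline V_n^{\,-1}\overline V_n}<\zeta\big).$$
By (6) and Lemma 2.1(i) we conclude that $h(x)\le C_x\widehat h(x^{-1})$. Interchanging $X$ and $\widehat X$ completes the proof. ∎

### 3.2. A countable covering

**Lemma 3.2.** *Let $G'$ be a subgroup of $G$ and suppose that $\Sigma=S\cap G'\ne\{e\}$. Then $\Sigma\subseteq N\Sigma^{-1}$ for some countable set $N\subseteq\Sigma$.*

*Proof.* For $b\in G$ and $q>0$ let
$$A_{b,q}=\{X_t=b\text{ for some }t>q\}.$$
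Taking essential unions, choose a countable $N\subseteq\Sigma$ such that, for every rational $q>0$ and every $b'\in\Sigma$, the event $A_{b',q}$ is a.s. contained in $\bigcup_{b\in N}A_{b,q}$.

Let $a\in\Sigma$ and $s\in\Sigma\setminus\{e\}$. With positive probability $X$ visits $a$ and, strictly later, $as$. So $\mathbb P(D_a<q,\ A_{as,q})>0$ for some rational $q$. Hence $\mathbb P(D_a<q,\ A_{b,q})>0$ for some $b\in N$. By (5), $a^{-1}b\in\Sigma$. ∎

**Lemma 3.3.** *Under the assumptions of Theorem 1.1, suppose that $X$ hits points. Then there are a Borel set $\Sigma$ with $e\in\Sigma\subseteq S$ and a countable subgroup $\Gamma$ such that $H=\Gamma\Sigma$ is a group. Moreover, there are $x\in H$ and $c>0$ such that $\Sigma_c=\Sigma\cap S_c$ is closed in $G$ and*
$$X_t\in x\Sigma_c^{-1}\quad\text{for all small }t,\ \text{a.s.} \tag{7}$$

*Proof.* Suppose first that $G$ is locally compact or abelian. Take $G'$ from Proposition 3.1 in the first case, and $G'=G$ in the second. Put $\Sigma=S\cap G'$. Then $\Sigma\neq\{e\}$ by Lemma 2.2, and $\widehat S\cap G'=\Sigma^{-1}$.

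Lemma 3.2, applied to $X$ and to $\widehat X$, gives countable sets $N\subseteq\Sigma$ and $\widehat N\subseteq\Sigma^{-1}$ with
$$\Sigma\subseteq N\Sigma^{-1},\qquad\Sigma^{-1}\subseteq\widehat N\Sigma .$$
Let $\Gamma$ be the group generated by $N\cup\widehat N$. Since $\Sigma$ is a semigroup,
$$\Sigma\Sigma^{-1}\subseteq N\Sigma^{-1}\subseteq N\widehat N\Sigma\subseteq\Gamma\Sigma .$$
So $\Gamma\Sigma$ is stable under right multiplication by $\Sigma$ and by $\Sigma^{-1}$. It contains $e$ and lies in the group generated by $\Sigma$, so it equals that group. For $x\in\Sigma\setminus\{e\}$ and $0<c<h(x)$, property (7) follows from Lemma 2.1(ii) and the openness of $G'$. The set $\Sigma_c=S_c\cap G'$ is closed.

Now suppose that $e$ is regular. Take $\Sigma=H=S\cap S^{-1}$, $\Gamma=\{e\}$ and $x=e$. Choose $q>0$ with $p=\mathbb P(A_{e,q})>0$, and then $c\in(0,1)$ with $1-c<p(1-e^{-q})$. For $a\in S_c$,
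$$\mathbb P(D_a\ge q)\le\frac{1-h(a)}{1-e^{-q}}<p .$$
Thus $\mathbb P(D_a<q,\ A_{e,q})>0$, and $a^{-1}\in S$ by (5). Hence $\Sigma_c=S_c$, and (7) again follows from Lemma 2.1(ii). ∎

### 3.3. The Haar measure

**Proposition 3.4.** *In Theorem 1.1,* (a) *implies* (c).

*Proof.* Take $H=\Gamma\Sigma$ from Lemma 3.3. It is a Borel subgroup of $G$, and $U_H=U|_H$ is non-zero by (7). Choose summable weights $w_\gamma>0$ and put
$$\Lambda=\sum_{\gamma\in\Gamma}w_\gamma\,\delta_\gamma*U_H .$$
Given $g\in H$ and $\gamma\in\Gamma$, write $g\gamma=\gamma'a$ with $\gamma'\in\Gamma$ and $a\in\Sigma$. By (4),
$$\delta_{g\gamma}*U_H\le h(a)^{-1}\,\delta_{\gamma'}*U_H\ll\Lambda .$$
So $\delta_g*\Lambda\ll\Lambda$ for every $g\in H$. By Theorem B, $H$ has a locally compact, second countable group topology, and $U_H\ll m$. The inclusion $H\to G$ is a Borel homomorphism of Polish groups, hence continuous [10, Theorem 9.10].

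We show that $\Sigma_c$ is compact in $H$. Choose compact sets $F_1,F_2\subseteq H$ with $U(F_1)>0$ and $U(H\setminus F_2)<cU(F_1)$. For $a\in\Sigma_c$ we have $U(aF_1)\ge cU(F_1)$, so $aF_1$ meets $F_2$. Thus $\Sigma_c$ is a closed subset of $F_2F_1^{-1}$. By (7), $H$ carries $X$.

Finally, (7) gives $U(x\Sigma_c^{-1})>0$. Hence $\Sigma_c$ has positive Haar measure and $\int_Hh\,d\check m>0$. Lemma 2.4(i) now yields $U\le Cm$ on $H$. ∎

## 4. Main theorems

### 4.1. The dimension of the subgroup

**Lemma 4.1.** *If a Lévy process on a Lie group of dimension $k$ satisfies $U\le Cm$, then $k\le1$.*

*Proof.* Suppose that $k\ge2$, and identify $\mathfrak g$ with $\mathbb R^k$. Let $0\le\eta\le1$ be a smooth cut-off supported in an exponential chart and equal to one near $e$. Define contractions $\pi_\varepsilon:C_0(\mathbb R^k)\to C_0(G)$ by
$$\pi_\varepsilon f(g)=\eta(g)f(\varepsilon^{-1}\log g).$$
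Let $W$ be the possibly degenerate Brownian motion with generator $\mathcal A=\sum a_{ij}\partial_i\partial_j$. We claim that
$$\|\varepsilon^2\mathcal L\pi_\varepsilon f-\pi_\varepsilon\mathcal Af\|_\infty\to0\quad\text{as }\varepsilon\to0,\qquad f\in C_c^\infty(\mathbb R^k).$$
Indeed, the drift term in (1) contributes $O(\varepsilon)$. The second order term gives $\pi_\varepsilon\mathcal Af+O(\varepsilon)$, because the smooth fields $\partial_{\xi_i}$ agree with $\partial_i$ at the origin. After multiplication by $\varepsilon^2$, the integrand in (1) is bounded, uniformly in $g$, by $C_f\min(|\chi(z)|^2,\varepsilon)$ for $z$ near $e$, and by $C_f\varepsilon$ elsewhere. Its integral tends to zero by dominated convergence.

The space $C_c^\infty(\mathbb R^k)$ is a core for $\mathcal A$ [16, Theorem 31.5]. By the Trotter–Kurtz theorem [4, Chapter 1, Theorem 6.1], convergence of generators on a core implies convergence of the semigroups. So $\mathbb E\,\pi_\varepsilon f(X_{\varepsilon^2t})\to\mathbb Ef(W_t)$ for each $t$, and Fatou's lemma gives
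$$\liminf_{\varepsilon\to0}\varepsilon^{-2}\,U\big(\exp\{|v|\le\varepsilon\}\big)\ge\int_0^\infty\mathbb P(|W_t|\le\tfrac12)\,dt .$$
The right side is positive. For $k=2$ it is infinite, since the integrand is at least $c/t$ for $t\geq1$. On the other hand, $U(\exp\{|v|\le\varepsilon\})=O(\varepsilon^k)$ by assumption. This is a contradiction for every $k\ge2$. ∎

*Proof of Theorem 1.1.* Clearly (b) implies (a), and (a) implies (c) by Proposition 3.4.

Assume (c), and let $Z$ be the part of $X$ in $H$. The group $H$ is not discrete, because $X$ is not compound Poisson. By Lemmas 2.3 and 2.4(ii), $U^Z$ is concentrated on $S^Z\setminus\{e\}$, which is contained in $S\setminus\{e\}$. Since $\mathbb P(X_t\in B)\ge e^{-\kappa t}\mathbb P(Z_t\in B)$, we get $U(S\setminus\{e\})>0$. This gives (b).

It remains to choose $H$. Passing to an open subgroup, we may assume that $H$ has subgroups $K_n$ as in Theorem C(i). The image $Z^n$ of $Z$ in $H/K_n$ has a potential bounded by a multiple of Haar measure. So $\dim H/K_n\le1$ by Lemma 4.1. These dimensions are non-decreasing, and after discarding finitely many indices they are constant. Then each $K_1/K_n$ is finite, so $K_1$ is profinite. Finally, replace $H$ by the preimage of the identity component of $H/K_1$. This is an open subgroup, and now $A=H/K_1$ is trivial, $\mathbb R$ or $\mathbb T$. ∎

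### 4.2. Regularity

*Proof of Theorem 1.2.* Assume (b). A real Lévy process of bounded variation with non-zero drift hits points [3, 11], and $0$ is not regular for it. The kernel of $\gamma$ is discrete, so (a) follows from Lemma 2.3.

Assume (a). Then $X$ is not compound Poisson. Take $H$, $K_n$ and $A$ from the end of the preceding proof. Let $Z$ be the part of $X$ in $H$, and let $Z^n$ be its image in $H/K_n$. For the rest of the proof, $U$ and $h$ refer to $Z$, while $U_n$ and $h_n$ refer to $Z^n$.

The group $H$ is unimodular, since $K_1$ is compact and $A$ is abelian. Let $m_n$ be the image of $m$ in $H/K_n$. Let $M$ and $M_n$ be the least constants with $U\le Mm$ and $U_n\le M_nm_n$. By Lemma 2.4(ii),
$$U=Mh\,m,\qquad U_n=M_nh_n\,m_n. \tag{8}$$
Clearly $M_n\le M$. Averaging $0\le f\in C_c(H)$ over the cosets of $K_n$ and letting $n\to\infty$ gives $\int f\,dU\le\liminf M_n\int f\,dm$. Therefore $M_n\to M$.

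If $A$ is $\mathbb R$ or $\mathbb T$, lift $Z^1$ to a real Lévy process $Y$. By (8), $Y$ hits points and is not compound Poisson, so it is of type (D) or (R). The map $H/K_n\to A$ is a covering of degree $[K_1:K_n]$. Let $\gamma_n:\mathbb R\to H/K_n$ be the one-parameter subgroup that lifts the canonical map $\mathbb R\to A$. Since the covering is injective near the identity,
$$Z^n_t=\gamma_n(Y_t)\quad\text{for all small }t,\ \text{a.s.} \tag{9}$$

*Case 1: $A$ is trivial, or $Y$ is of type* (R). Then $h_n$ is continuous at the identity. This is immediate when $H/K_n$ is finite, and otherwise it follows from (9) and Theorem A.

Given $\delta\in(0,1)$, choose $n$ with $M_n\ge(1-\delta)M$. Choose a compact symmetric neighbourhood of the identity in $H/K_n$ on which $h_n\ge1-\delta$, and let $V$ be its preimage in $H$. By (8),
$$\int_Vh\,dm=\frac{U(V)}M\ge(1-\delta)^2\,m(V).$$
We have $h(a)h(a^{-1})\ge h(a)+h(a^{-1})-1$, and inversion preserves both $V$ and $m$. So the average of $h(a)h(a^{-1})$ over $V$ is at least $1-4\delta$.

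For $a\ne e$ the strong Markov property gives $\mathbb Ee^{-T_e}\ge h(a)h(a^{-1})$. Since $m(\{e\})=0$, we obtain $\mathbb Ee^{-T_e}\ge1-4\delta$. As $\delta$ is arbitrary, $e$ is regular, contrary to (a).

*Case 2: $Y$ is of type* (D). Normalize $m$ so that $m_1$ is Lebesgue measure. Let $V_{n,\varepsilon}$ be the preimage in $H$ of $\gamma_n([-\varepsilon,\varepsilon])$. For small $\varepsilon$,
$$m(V_{n,\varepsilon})=\frac{2\varepsilon}{[K_1:K_n]}.$$
By (9), the convergence $Y_t/t\to d$, and Fatou's lemma,
$$\liminf_{\varepsilon\to0}\varepsilon^{-1}U(V_{n,\varepsilon})\ge 1/|d| .$$
Thus $[K_1:K_n]\le2M|d|$ for every $n$. It follows that $K_1$ is finite and $H$ is a one-dimensional Lie group.

Replace $H$ by its identity component and repeat the construction with all $K_n$ trivial. The part of $X$ is then $\gamma(Y)$ for a real Lévy process $Y$. Case 1 is excluded, so $Y$ is of type (D). ∎

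### 4.3. Lie groups

*Proof of Theorem 1.3.* Suppose that $X$ is one-dimensional, and let $Y$ be the real Lévy process with exponent $\psi$. By (1) and (2),
$$\mathcal Lf(g)=\mathcal L^Y\big[s\mapsto f(g\exp s\xi)\big](0)+\int\big(f(gz)-f(g)\big)\,\nu_0(dz), \tag{10}$$
where $\nu_0=\nu|_{G\setminus I}$ is finite. So $X$ is obtained from $\exp(Y\xi)$ by inserting independent jumps at a finite rate. In particular, the two processes agree up to an independent exponential time, and $Y$ is not compound Poisson. If (3) holds, Theorem A shows that $X$ hits points and gives the statement on regularity.

Conversely, suppose that $X$ hits points, and take $H$ and $K$ from Theorem 1.1. A profinite subgroup of a Lie group is finite. Since $H$ is not discrete, it is a one-dimensional Lie group, and we may assume that it is connected. The part of $X$ in $H$ is then $\exp(Y\xi)$, where $\xi\ne0$ and $Y$ is a real Lévy process. By Lemmas 2.3 and 2.4(ii), $Y$ hits points and is not compound Poisson. After rescaling $\xi$ and $Y$ we have $\chi(\exp s\xi)=s\xi$ for $|s|\le1$.

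For $f\in C_c^\infty(G)$, Lemma 2.3 gives
$$\mathbb Ef(X_t)=e^{-\kappa t}\,\mathbb Ef(\exp Y_t\xi)+\mathbb E[f(X_t);\ \sigma\le t].$$
The left side and the first term on the right are differentiable at $t=0$, hence so is the last term. Its derivative is a positive functional of $f$ bounded by $\kappa\|f\|_\infty$. It is therefore given by a finite measure $\nu_0$. Testing with functions that equal one near $e$ and increase to one shows that $\nu_0(G)=\kappa$. This proves (10) at $g=e$, and by left invariance everywhere.

Now compare (10) with (1). The measure $\nu$ is the image of $\nu^Y|_{[-1,1]}$ plus a finite measure $\nu_1$. The matrix $a$ is a multiple of $\xi\otimes\xi$, and $b-\int\chi\,d\nu_1\in\mathbb R\xi$. Since $\chi(I)\subseteq\mathbb R\xi$, condition (2) holds. Moreover $\psi-\psi^Y$ is bounded.

Finally,
$$\operatorname{Re}\frac1{1+\psi}=\frac{1+\operatorname{Re}\psi}{|1+\psi|^2},$$
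and both exponents have non-negative real parts. So the integrands in (3) for $\psi$ and for $\psi^Y$ are comparable. Theorem A, applied to $Y$, gives (3). ∎

## 5. Further discussion and applications

### 5.1. Totally disconnected groups

A totally disconnected group has no non-trivial one-parameter subgroup. Theorem 1.2 therefore gives the following.

**Corollary 5.1.** *A Lévy process on a totally disconnected locally compact Polish group hits points if and only if $e$ is regular.*

Such a group has a compact open subgroup, and regularity depends only on the part of $X$ in it. So it is enough to have a test for profinite groups.

Let $G$ be profinite and metrizable, and let $K_n$ be open normal subgroups decreasing to $\{e\}$. Let $\mathcal R_n$ be the set of irreducible unitary representations of $G/K_n$, up to equivalence, and let $d_\pi$ be the dimension of $\pi$. Define the matrix exponent $\Psi$ by $\mathbb E\,\pi(X_t)=e^{-t\Psi(\pi)}$.

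**Corollary 5.2.** *The ratios*
$$\rho_n=\frac{\sum_{\pi\in\mathcal R_n}d_\pi\,\|(\mathrm{Id}+\Psi(\pi))^{-1}\|_{HS}^2}{\sum_{\pi\in\mathcal R_n}d_\pi\operatorname{Re}\operatorname{tr}\,(\mathrm{Id}+\Psi(\pi))^{-1}}$$
*are non-increasing, and $X$ hits points if and only if $\lim\rho_n>0$.*

*Proof.* We have $\int\pi\,dU=(\mathrm{Id}+\Psi(\pi))^{-1}$. The Plancherel and inversion formulas on $G/K_n$, followed by the strong Markov property, give
$$\rho_n=\frac{\sum_{xK_n\in G/K_n}U(xK_n)^2}{U(K_n)}=\int\mathbb P(D_{xK_n}<\zeta)\,U(dx).$$
By Lemma 2.1(i), this decreases to $\int h\,dU$. If the limit is positive, then $S\ne\{e\}$ or $U(\{e\})>0$, and in both cases $X$ hits points. The converse follows from Theorem 1.1(b), or from $U(\{e\})>0$ when $X$ is compound Poisson. ∎

The test does not require knowledge of the subgroup $H$.

### 5.2. Examples

**Example 1.** On $SU(2)$, or on any Lie group, fix $\xi\ne0$ and consider the generator $-(-\partial_\xi^2)^{p/2}+\partial_b$ with $1<p\le2$. By Theorem 1.3 the process hits points exactly when $b\in\mathbb R\xi$. If we add jumps of infinite total intensity outside $\exp(\mathbb R\xi)$, however small they are, then every point becomes polar.

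**Example 2.** The profinite factor in Theorem 1.1 is needed even on connected compact groups. On $\mathbb R\times\{\pm1\}^{\mathbb N}$, run a standard Brownian motion in the first coordinate and independently flip the $n$-th sign at rate $8^n$. For $t\le1$ the transition density is at most
$$(2\pi t)^{-1/2}\prod_{n\ge1}\big(1+e^{-2\cdot8^nt}\big)\le Ct^{-5/6}.$$
So the potential density is bounded, and the process hits points. The same is then true of its image in the infinite torus under $(s,\epsilon)\mapsto(e^{is},\epsilon_1,\epsilon_2,\dots)$. No one-parameter subgroup carries this image, because such a subgroup contains at most one element of order two.

**Example 3.** Let $G$ be a separable, completely metrizable topological vector space. It has no non-trivial compact subgroups, and its one-parameter subgroups are lines. By Theorems 1.1 and A, a Lévy process on $G$ which is not compound Poisson hits points if and only if it is carried by a line and its part there satisfies (3). This includes $L^p[0,1]$ with $0\le p<1$, which has no non-zero continuous linear functionals.

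## References

1. J. Bertoin, *Lévy Processes*, Cambridge University Press, 1996.
2. R. M. Blumenthal and R. K. Getoor, *Markov Processes and Potential Theory*, Academic Press, 1968.
3. J. Bretagnolle, Résultats de Kesten sur les processus à accroissements indépendants, *Séminaire de Probabilités V*, Lecture Notes in Math. 191, Springer, 1971, 21–36.
4. S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
5. S. N. Evans, Local properties of Lévy processes on a totally disconnected group, *J. Theoret. Probab.* 2 (1989), 209–259.
6. T. Grzywny and K. Szczypkowski, Kato classes for Lévy processes, *Potential Anal.* 47 (2017), 245–276.
7. K. H. Hofmann and L. Kramer, Transitive actions of locally compact groups on locally contractible spaces, *J. Reine Angew. Math.* 702 (2015), 227–243.
8. K. H. Hofmann and S. A. Morris, Iwasawa's local splitting theorem for pro-Lie groups, *Forum Math.* 20 (2008), 607–629.
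9. G. A. Hunt, Semi-groups of measures on Lie groups, *Trans. Amer. Math. Soc.* 81 (1956), 264–293.
10. A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
11. H. Kesten, *Hitting Probabilities of Single Points for Processes with Stationary Independent Increments*, Mem. Amer. Math. Soc. 93, 1969.
12. M. Liao, *Lévy Processes in Lie Groups*, Cambridge University Press, 2004.
13. G. W. Mackey, Borel structure in groups and their duals, *Trans. Amer. Math. Soc.* 85 (1957), 134–165.
14. D. Montgomery and L. Zippin, *Topological Transformation Groups*, Interscience, 1955.
15. S. C. Port and C. J. Stone, Infinitely divisible processes and their potential theory I, II, *Ann. Inst. Fourier* 21 (1971), no. 2, 157–275, and no. 4, 179–265.
16. K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge University Press, 1999.
17. M. Sharpe, *General Theory of Markov Processes*, Academic Press, 1988.
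18. K. Yasuda, Additive processes on local fields, *J. Math. Sci. Univ. Tokyo* 3 (1996), 629–654.
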